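\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathcal E}
\newcommand{\Pos}{\mathcal P}
\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\pf}[1]{\medskip\noindent{\bf #1:}}
\newcommand{\step}[1]{\smallskip\noindent{\em #1}}
\newcommand{\qed}{\hfill$\Box$\medskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title{Free Lie algebras and symplectomorphisms\\ of blow-ups of arbitrary size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove two results. The first says that, for every non-monotone
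symplectic form on a rational surface with $b_2\geq4$, the rational
homotopy Lie algebra of the Hamiltonian group contains a free Lie algebra
on two generators. In particular, the rational cohomology of this group is
infinitely generated. The second gives the same conclusion for blow-ups of
arbitrary size of a class of non-rational manifolds with $b^+=1$.
\end{abstract}

\section{Introduction}

Let $(X,\om)$ be a closed simply connected symplectic 4-manifold, so that
$Ham(X,\om)$ is the identity component of $Symp(X,\om)$. Suppose that $X$
is a {\em sufficiently small} blow-up of a manifold $M$ with
$b_2(M)\geq3$. Using the {\bf evaluation fibration}
$$Symp(M,pt)\to Symp(M)\to M,$$
K\c edra \cite{ke} proved that the algebra $H^*(Ham(X,\om);\Q)$ is
infinitely generated if $M$ is not rational. Pinsonnault \cite{p2}
extended this to rational $M$, again for small blow-ups. Our aim is to
remove the restriction on the size. Recall that $\om$ is {\bf monotone} if
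$[\om]$ is a positive multiple of $c_1$.

\begin{thm}\label{T:rat}
Let $\om$ be any non-monotone symplectic form on
$X_k=\CP^2\#k\overline{\CP}{}^2$, where $k\geq3$. Then
$\pi_*(Ham(X_k,\om))\otimes\Q$, with the Samelson product, contains a free
graded Lie algebra on two generators. Hence
$\sum_{j\leq n}\dim\pi_j(Ham(X_k,\om))\otimes\Q$ grows at least
exponentially, and $H^*(Ham(X_k,\om);\Q)$ is infinitely generated as an
algebra.
\end{thm}

For $k\geq9$ the theorem applies to every symplectic form. Here is an
outline of the proof. Moving the blown up points gives smooth bundles over
spheres, and two suitable bundles generate a free Lie algebra (Corollary
\ref{C:conf}). Such a bundle becomes symplectic with fibre $(X_k,\om)$ if
it contains no holomorphic curve on which $[\om]$ is non-positive
(Proposition \ref{P:infl}). For large blow-ups such curves do occur, namely
tori of square $-1$. We list their classes and construct spheres of
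configurations which avoid them. This is hardest for ten points. One ray of
forms, adapted to a conic bundle, needs a different argument.

The same method removes the size restriction from K\c edra's original
statement in the following cases.

\begin{thm}\label{T:nonrat}
Let $Y$ be a closed, simply connected, minimal symplectic 4-manifold with
$b^+=1$ which is not rational. Let $(X,\om)$ be a blow-up of $Y$ at
$r\geq1$ disjoint balls of arbitrary sizes, with $b_2(X)\geq4$. If
$c_1^2(Y)>0$ or $r\geq3$, then the conclusions of Theorem \ref{T:rat} hold
for $(X,\om)$.
\end{thm}

Neither hypothesis of Theorem \ref{T:rat} can be dropped. The cohomology
is finitely generated for rational surfaces with $b_2\leq3$
\cite{gr,ab,am,lp,p1} and for the monotone $X_3,X_4,X_5$ \cite{ev}. So
{\em for a rational surface other than the monotone $X_6,X_7,X_8$, the
algebra $H^*(Ham;\Q)$ is finitely generated if and only if $b_2\leq3$ or
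the form is monotone}. We do not decide these three cases.

Beyond small blow-ups, infinite generation was proved by Anjos and
Pinsonnault \cite{ap} on $X_3$, apart from some special forms, and by
Anjos and Eden \cite{ae} for a family of forms on $X_4$. For equal
capacities less than $1/k$, Anjos, K\c edra and Pinsonnault \cite{akp}
identified the homologically trivial symplectomorphism group of $X_k$, up
to homotopy, with the stabilizer of $k$ points in $\CP^2$.

\section{Rational homotopy methods}

General facts used in this section can be found in \cite{fht}.

\subsection{Free pairs}

For a connected space $Z$ let $L(Z)$ be the graded Lie algebra with
$\pi_{j+1}(Z)\otimes\Q$ in degree $j\geq1$. Two homogeneous elements form a
{\bf free pair} if they freely generate a free graded Lie subalgebra. If
their images under a homomorphism form a free pair, then so do they.

To prove our theorems it is enough to find a free pair in
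$$L(BSymp(X,\om))=\pi_*(Ham(X,\om))\otimes\Q.$$
Indeed, a free Lie algebra on two generators grows exponentially. Moreover,
the rational homotopy of a connected group injects into its homology and
annihilates decomposable cohomology classes.

\begin{lemma}\label{L:free4}
Let $M$ be a closed simply connected 4-manifold with $b_2\geq3$. Any
linearly independent $x,y\in\pi_2(M)\otimes\Q$ form a free pair, and so do
$[x,x],[y,y]$.
\end{lemma}

\pf{Proof} Put $N=H_2(M;\Q)$. The enveloping algebra of $L(M)$ is
$A=T(N)/(w)$, where $w\in N\otimes N$ is dual to the intersection form
\cite{hl}. We claim that the multiplication $A_n\otimes V\to A_{n+1}$ is
injective for every proper subspace $V\subset N$.

Choose a basis $x_i$ of $N$ with $V\subset\langle x_2,x_3,\dots\rangle$
and write $w=\sum w_i\otimes x_i$. Then $w_1\neq0$. An element of the
kernel has the form $\sum bw_i\otimes x_i$ with $b\in A_{n-1}$ and
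$bw_1=0$. By induction on $n$, applied to $\Q w_1$, we get $b=0$. This
proves the claim. Hence $T(x,y)$ embeds in $A$, and so does the free
associative algebra on $x^2,y^2$. \qed

\begin{lemma}\label{L:wedge}
Let $n\geq3$ be odd and let $Z$ be simply connected, with $H^j(Z;\Q)=0$
for $j\geq2n$. Two elements of $\pi_n(Z)$ which are independent in
$H_n(Z;\Q)$ form a free pair.
\end{lemma}

\pf{Proof} Dual cohomology classes give a map
$Z\to K(\Q^2,n)=(S^n\times S^n)_\Q$. The obstructions to lifting it to
$(S^n\vee S^n)_\Q$ lie in degrees $\geq2n$. A lift sends our elements to
the two generators. \qed

\subsection{Families of blow-ups}

Let $M$ be almost complex and let $\widetilde M$ be its one point blow-up.
Blowing up $M\times M$ along the diagonal gives a bundle over $M$,
classified by $\beta:M\to BDiff(\widetilde M)$. McDuff \cite{m3} studied
this map on $\pi_1$, $\pi_2$ and homology. The next result plays the role
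that Gottlieb theory has in \cite{ke}.

\begin{prop}\label{P:push}
Let $M$ be a closed simply connected almost complex 4-manifold. If
elements $x,y$ of $\pi_2(M)$ or $\pi_3(M)$ form a free pair, then so do
$\beta_*x,\beta_*y$.
\end{prop}

\pf{Proof} The Lie algebra $\mathfrak f$ generated by $x,y$ has trivial
centre. So if $\beta_*$ is not injective on $\mathfrak f$, it kills some
nonzero $f\in\mathfrak f$ represented by a map $S^j\to M$ with $j\geq5$.
Passing to a multiple, we may assume that $f^*TM$ is trivial and that the
blow-up of $S^j\times M$ along the graph of $f$ is the trivial bundle
$S^j\times\widetilde M$.

Blowing down gives a map $\phi:S^j\times\widetilde M\to M$ which extends
the blow-down $\pi:\widetilde M\to M$. Thus $g=\phi|_{S^j}$ commutes with
the image of $\pi_*$. By general position this image contains $x$ and $y$.

The exceptional divisor gives a map $S^j\times\CP^1\to\widetilde M$. Its
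restriction $h$ to $S^j$ commutes with the class $e$ of the exceptional
sphere, and $f=g+\pi_*h$. Consider the map
$\widetilde M\to M\vee\CP^\infty$ obtained by pinching the connected sum.
The loop homology of the target is the free product $A*\Lambda(e)$, where
$A=H_*(\Omega M;\Q)$. The part of the relation $[h,e]=0$ which is linear
in $e$ reads $(\pi_*h)e=\pm e(\pi_*h)$ in $AeA\cong A\otimes A$. Hence
$\pi_*h=0$. So $f=g$ is central in $\mathfrak f$, a contradiction. \qed

Let $Y$ be a closed simply connected almost complex 4-manifold and $X$ its
$r$-fold blow-up. The ordered configuration space $\Conf_r(Y)$ is simply
connected. It carries a family of blow-ups, classified by
$\beta:\Conf_r(Y)\to BDiff(X)$. For $a\in\pi_2(Y)$, let $a_i$ be its copy
in the $i$-th summand of $\pi_2(\Conf_r(Y))=\pi_2(Y)^r$. Let
$t_{ij}\in\pi_3(\Conf_r(Y))$ be a small sphere linking the diagonal
$p_i=p_j$. Counting the intersections of $a\times a$ with the diagonal
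gives
\begin{equation}\label{E:wh}
[a_i,a_j]=\pm(a\cdot a)\,t_{ij}\qquad(i\neq j).
\end{equation}
A {\bf standard pair} consists of nonzero multiples of $t_{1r},t_{2r}$,
where $r\geq3$, or of $a_r,b_r$, where $a,b$ are independent. If
$b_2(X)\geq4$, then at least one of the two kinds exists.

\begin{cor}\label{C:conf}
If $b_2(X)\geq4$, then $\beta_*$ takes a standard pair to a free pair.
\end{cor}

\pf{Proof} Fix the first $r-1$ points and let $M$ be their blow-up. The
pair comes from $Y\setminus\{p_1,\dots,p_{r-1}\}\subset M$. In $M$ the
class $t_{ir}$ becomes the Hopf map onto the $i$-th exceptional sphere
$e_i$, that is $\pm\frac12[e_i,e_i]$. Apply Lemma \ref{L:free4} and
Proposition \ref{P:push}. \qed

\section{Inflation in families and proof of Theorem \ref{T:nonrat}}
\label{S:infl}

Let $(X,\om)$ be closed and simply connected, with $b^+=1$. We identify
$H_2$ with $H^2$. Put $u=[\om]$, let $K$ be the canonical class and let
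$\E$ be the set of exceptional classes. Let $\Pos$ be the component of
$\{a^2>0\}$ containing $u$. The light cone lemma says that two nonzero
elements of $\overline\Pos$ have positive product unless they are
proportional and isotropic. Also, for $a\in\Pos$,
\begin{equation}\label{E:fin}
\{A\in H_2(X;\Z): A^2\geq-2,\ a(A)>0\geq u(A)\}\quad\text{is finite},
\end{equation}
since each such $A$ lies in the negative definite complement of a point of
the compact segment $[a,u]$.

All almost complex structures below are tamed by forms deformation
equivalent to $\om$. A {\bf curve} is reduced and irreducible, and a
{\bf cycle} is a sum of curves. Put $\iota(A)=\frac12(A^2-K\cdot A)$. The
{\bf index} of a curve $C$ of geometric genus $g$ is $i(C)=g-1-K\cdot C$.
By adjunction $i(C)\leq\iota(C)$, with equality exactly when $C$ is
embedded. A curve with $C^2<0\leq i(C)$ is an exceptional sphere, and a
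curve with $C^2\geq0$ lies in $\overline\Pos$. So $u(C)\leq0$ forces
$C^2<0$ and $i(C)<0$.

We use three known results.
\begin{enumerate}
\item[(F1)] Let $a\in\Pos$ be rational and positive on $\E$, and let
$A=Na$ with $N$ large and divisible. For every $J$ there is a $J$-cycle in
the class $A$ through any $\iota(A)$ points. This is Taubes' theorem
combined with wall crossing; see \cite{ll,m1}.
\item[(F2)] If $\om'$ tames $J$ and $C$ is an embedded $J$-curve with
$C^2\geq0$, then $[\om']+sC$ contains a form taming $J$ for every
$s\geq0$ \cite{m2,cpp}.
\item[(F3)] Deformation equivalent cohomologous forms on $X$ are isotopic
\cite{m1}.
\end{enumerate}

Consider an $X$-bundle over a compact simply connected manifold $Z$, with
fibrewise symplectic forms $\om_z$ deformation equivalent to $\om$. A
family of compatible $J_z$ is {\bf generic} if all parametrized moduli
spaces of finite tuples of distinct simple curves are cut out
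transversally. Then $i(C)\geq-\frac12\dim Z$ for every curve. In
particular, if $\dim Z\leq3$, a curve with $u(C)\leq0$ is an embedded
sphere of square $-2$ or an embedded torus of square $-1$.

The following criterion rests on McDuff's inflation method \cite{m1}. For
$X_k$ with $k\leq9$, Zhang \cite{zh} proved such a criterion without
genericity.

\begin{prop}\label{P:infl}
If $J_z$ is generic and $u$ is positive on all $J_z$-curves for all $z$,
then there is a smooth family of forms in the class $u$ taming $J_z$.
\end{prop}

\pf{Proof} Taming is an open and convex condition, so it is enough to
treat one parameter $z$. Trivialize the bundle near $z$ and choose a
sequence of points of $X$ whose finite subsets are regular values of all
evaluation maps. If distinct $J_z$-curves $C_j$ contain disjoint finite
sets $P_j$ of these points, then
$$\sum_j(|P_j|-i(C_j))\leq\tfrac12\dim Z.$$
Choose a finite collection maximizing this sum. Call its set of curves
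$\mathcal N$, and discard the points it uses. By maximality, the curves of
$\mathcal N$ contain no remaining point. Any other curve $C$ has
$i(C)\geq0$ and contains at most $i(C)$ remaining points.

Let $a$ be a rational class close to $u$ and let $A=Na$ be as in (F1). For
large $N$ we have $A-K\in\Pos$ and $(A-K)\cdot C>0$ for every curve $C$,
since $C$ lies in $\mathcal N$, in $\E$ or in $\overline\Pos$. Take a
cycle in the class $A$ through $\iota(A)$ remaining points. Write it as
$B+D$, where $D$ collects the components which lie in $\mathcal N$ or have
negative square, and $B=\sum m_jC_j$. All the points lie on $B$. Thus
$$\iota(A)\leq\sum i(C_j)\leq\sum\iota(C_j)\leq\iota(B)
=\iota(A)-\tfrac12\big(B\cdot D+(A-K)\cdot D\big),$$
where we used $\iota(B'+B'')=\iota(B')+\iota(B'')+B'\cdot B''$. Hence
$D=0$, the $C_j$ are embedded and disjoint, and $m_j=1$ if $C_j^2>0$. Since
$A^2>0$, the light cone lemma shows that the cycle is a single embedded
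curve.

By (F2), $a$ lies in the closure of the open convex cone of classes taming
$J_z$. So a neighbourhood of $u$ lies in this closure, and $u$ lies in the
cone. \qed

Suppose that the proposition applies to the family of small blow-ups along
a map $f:S^n\to\Conf_r(Y)$. As $\Conf_r(Y)$ is simply connected, the fibres
are identified with $X$ up to isotopy. By (F3) the new forms are isotopic
to $\om$. Moser's theorem then shows that the based class $\beta_*[f]$ comes
from $\pi_n(BSymp(X,\om))$. In this case we say that $f$ {\bf lifts}. By
Corollary \ref{C:conf}, our theorems hold whenever a standard pair lifts.

\pf{Proof of Theorem \ref{T:nonrat}} Let $\om_Y$ be the form on $Y$ and
fix a generic compatible $J_0$. Since $Y$ is minimal, all $J_0$-curves lie
in $\overline\Pos$. So does $K_Y$, by \cite{liu}.

Let $f:S^n\to\Conf_r(Y)$ with $n\leq3$. Choose compatible structures on
$Y$, depending on $z\in S^n$, which are $C^0$-close to $J_0$ and standard
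in tiny Darboux balls around the points of $f(z)$. Choose them generically
elsewhere and blow up. Let $A=A_0-\sum m_iE_i$ be the class of a curve with
$u(A)\leq0$. Then $m_i\geq0$, and the curve projects to a curve of class
$A_0$. So $\om_Y(A_0)>0$ and $\sum m_i\geq1$. By \eqref{E:fin} there are
finitely many possible $A$, independently of all choices.

If such curves occur for arbitrarily close approximations of $J_0$, then
Gromov compactness in the $C^0$-topology \cite{is} gives a $J_0$-cycle of
class $A_0$ through a point of some $f(z)$. We get
$$0\leq K_Y\cdot A_0=K\cdot A-\sum m_i\leq0.$$
Hence $K\cdot A=\sum m_i=1$ and $A_0^2=0$. By the light cone lemma
$K_Y^2=0$, and all components of the cycle have index zero.

So if $K_Y^2>0$, every $f$ lifts. Otherwise $r\geq3$. The union of all
$J_0$-cycles in the finitely many classes $A_0$ just described is compact
and lies in countably many curves. We represent $t_{1r}$ and $t_{2r}$ by
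configurations in a ball disjoint from this union, and then they lift. \qed

\section{Rational surfaces}

\subsection{The argument}

Let $X=X_k$ with $k\geq3$. Up to diffeomorphism and scaling, $\om$ is
determined by its class, is deformation equivalent to a K\"ahler form, and
has {\bf reduced} class \cite{ll,m1,kk}:
$$u=H-\sum c_iE_i,\qquad c_1\geq\dots\geq c_k>0,\qquad
c_1+c_2+c_3\leq1.$$
Thus $u$ is non-negative on the simple roots $H-E_1-E_2-E_3$ and
$E_i-E_{i+1}$. The reflections in these roots generate the Weyl group $W$,
and $\E=WE_k$. The $W$-translates of simple roots are the {\bf roots}. Each
root is a non-negative or a non-positive combination of simple ones. If $A$
is non-negative on simple roots and $w\in W$, then $wA-A$ is a
non-negative combination of them. On the blow-up of very general points,
the set of effective classes is $W$-invariant \cite{na}. Put
$$E_0=H-E_1-E_2,\qquad Q=H-E_1,\qquad F=3H-E_1-\dots-E_9.$$

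A class $A$ is {\bf obstructing} if $k\geq10$, $A\in W(mF-E_{10})$ for some
$m\geq1$, and $u(A)\leq0$. These are classes of tori of square $-1$. The
effect of such tori on $\pi_0(Symp)$ was studied by Shevchishin and Smirnov
\cite{ss}. For nine very general points $|mF|=\{mC\}$, where $C$ is the
cubic through them. So no obstructing class is effective on a very general
blow-up.

For $\theta\geq c_k$ let $\E_\theta=\{E\in\E:u(E)\leq\theta\}$. We call
$\theta$ {\bf admissible} if these classes are pairwise orthogonal. We then
put $r=|\E_\theta|$. We shall see that contracting them leads to
$\CP^1\times\CP^1$ or to a blow-up of $\CP^2$, which we take at very
general points. Call this surface $Y$. We regard $X$ as its $r$-fold
blow-up, with the last point corresponding to $E_k$.

The proof consists of four lemmas, which are proved in the following
subsections.

\begin{lemma}\label{L:lift}
Let $\theta$ be admissible and $n\in\{2,3\}$. A map
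$f:S^n\to\Conf_r(Y)$ lifts if no obstructing class is effective on any of
the corresponding blow-ups.
\end{lemma}

\begin{lemma}\label{L:cases}
Suppose that $u$ is not proportional to $-K+tQ$ for any $t\geq0$. Then for
some admissible $\theta$ one of the following holds.
\begin{enumerate}
\item[(I)] Every obstructing class is orthogonal to $E_k$.
\item[(II)] $\E_\theta\subset\{E_{10},\dots,E_k\}$, and every obstructing
class is $mF-E_j$ with $j\geq10$.
\item[(III)] $k=11$, $r\geq3$, and every obstructing class is $E-K$ with
$E\in\E_\theta$.
\item[(IV)] $k=10$, $r\geq2$, and every obstructing class is $-K$, or
$E-2K$ with $E\in\E_\theta$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{L:spheres}
In each of these cases some standard pair is represented by maps
satisfying the hypothesis of Lemma \ref{L:lift}.
\end{lemma}

\begin{lemma}\label{L:conic}
If $[\om]=-K+tQ$ with $t>0$, then $L(BSymp(X,\om))$ contains a free pair
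of degree $2\lceil t\rceil$.
\end{lemma}

\pf{Proof of Theorem \ref{T:rat}} If $u$ is proportional to $-K+tQ$ with
$t\geq0$, then $t>0$ because $\om$ is not monotone, and Lemma
\ref{L:conic} applies. Otherwise a standard pair lifts, by the first three
lemmas. By Corollary \ref{C:conf} the lifts form a free pair. \qed

\subsection{Proofs of the first three lemmas}

Put $c_{k+1}=0$ and $P_j=3H-E_1-\dots-E_j$. Then
\begin{multline}\label{E:dec}
u=(1-c_1-c_2-c_3)H+(c_1-c_2)Q+(c_2-c_3)(2H-E_1-E_2)\\
+\sum_{j\geq3}(c_j-c_{j+1})P_j.
\end{multline}
Comparing term by term, $u(E)\geq u(E_0)\geq c_3$ for every $E\in\E$ of
positive degree $H\cdot E$. No exceptional class is orthogonal to all of
$E_0,E_3,\dots,E_k$. So for admissible $\theta$ the set $\E_\theta$ is
$\{E_{j+1},\dots,E_k\}$ or $\{E_0,E_3,\dots,E_k\}$, and $Y$ is as stated.

\pf{Proof of Lemma \ref{L:lift}} The family carries K\"ahler forms in a
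fixed reduced class $u_0$. In the first case take $H-\sum\eps_iE_i$ with
small rapidly decreasing $\eps_i$. In the second take
$2H-E_1-E_2-\eps\sum_{E\in\E_\theta}E$.

Perturb the complex structures to a generic family. Suppose that the
hypothesis of Proposition \ref{P:infl} fails for arbitrarily small
perturbations. By \eqref{E:fin} and Gromov compactness, some class $A$
with $u(A)\leq0$ is then effective on one of the blow-ups. It is the class
of an embedded pseudoholomorphic $(-2)$-sphere or $(-1)$-torus.

The class of such a sphere is a root \cite[Section 4]{lw}. It is a positive
root since $u_0(A)>0$, so $u(A)=0$. The reflection in $A$ therefore
permutes $\E_\theta$. So $A$ is a difference of two elements of
$\E_\theta$, or is orthogonal to all of them. A difference is not
effective, because the points are distinct. In the other case $A$ would be
effective on $Y$, hence on a very general blow-up. But simple roots are not
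effective there, so no root is.

In the case of a torus we show that $A$ is obstructing, contrary to the
hypothesis. Every $E\in\E$ is represented by a cycle of spheres, so
$A\cdot E\geq0$. As $H=E_0+E_1+E_2$, all elements of $WA$ have
non-negative degree. Choose one of minimal degree, $dH-\sum m_iE_i$, with
$m_1\geq\dots\geq m_k\geq0$. Then $e=d-m_1-m_2-m_3\geq0$. Put $m=m_3$. The
identity $A^2+mK\cdot A=m-1$ reads
$$(d-m_1)(m_1-m)+(d-m_2)(m_2-m)+de+\sum_{i>3}m_i(m-m_i)=m-1.$$
All terms are non-negative, so $m\geq1$. Since $d-m_1,d-m_2,d\geq m$, we
get $m_1=m_2=m$ and $d=3m$. At most one $m_i$ differs from $0$ and $m$, and
$\sum m_i=9m+1$. So this element is $mF-E_{10}$. \qed

\pf{Proof of Lemma \ref{L:cases}} First, $\theta=c_k$ is admissible. This
is clear if $u(E_0)>c_k$. Otherwise \eqref{E:dec} becomes
$$u=(c_1-c_2)Q+(c_2-c_3)(2H-E_1-E_2)-c_kK,$$
with $c_2>c_3$ by hypothesis. The exceptional classes of area $c_k$ are
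then orthogonal to $2H-E_1-E_2$, so they are $E_0,E_3,\dots,E_k$. We take
$\theta=c_k$ unless stated otherwise.

If there is no obstructing class, (I) holds. Otherwise $k\geq10$. Put
$\delta=u(F)>0$. The area on the orbit of $mF-E_{10}$ is at least
$m\delta-c_{10}$, so $c_{10}\geq\delta$. The sum of two obstructing classes
has positive degree and non-positive area, hence negative square. Therefore
\begin{equation}\label{E:pair}
A\cdot A'\leq0\quad\text{for all obstructing }A,A'.
\end{equation}
Let $A=dH-\sum m_iE_i$ be obstructing and put $\nu=F\cdot A$. Then
$m_i\geq0$ and $\nu\geq0$. From $K\cdot A=1$, and from \eqref{E:pair} with
$A'=F-E_j$, we get
\begin{equation}\label{E:nu}
\sum_{j\geq10}m_j=\nu+1,\qquad m_j\geq\nu\ \text{ if } j\geq10
\text{ and } c_j\geq\delta.
\end{equation}

\step{The case $c_k<\delta$.} Here $k\geq11$. If $m_k\neq0$, then $m_k=1$
by \eqref{E:nu}. Reduce $A$ using only the simple reflections which fix
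$E_k$. This does not increase the area. The result has $m_3\geq1$, because
$\sum m_i=3d+1$. By the computation in the previous proof it is $mF-E_k$,
which has positive area. This contradiction gives (I).

\step{The case $c_k\geq\delta$, $k\geq11$.} If $\nu=0$, then $A+E_j$ is
isotropic and orthogonal to $F$ for some $j\geq10$, so $A=mF-E_j$. Suppose
that $\nu=0$ for all obstructing classes. Then $F+E_9-E_{10}-E_{11}$ has
positive area. This gives $c_9>c_k$, and (II) holds.

If some $A$ has $\nu>0$, then \eqref{E:nu} gives $k=11$ and
$\nu=m_{10}=m_{11}=1$. The class $E=A+K$ lies in $H_2(X_9)$ and has
$E^2=K\cdot E=-1$. On $X_9$ all such classes are exceptional. Take
$\theta=u(K)$. For $E'\in\E$, the class $E'-K$ is obstructing exactly when
$E'\in\E_\theta$. Since $(E'-K)\cdot(E''-K)=E'\cdot E''$, the number
$\theta$ is admissible by \eqref{E:pair}. The set $\E_\theta$ contains
$E,E_{10},E_{11}$. Finally $(mF-E_j)\cdot A=m-1$, so $mF-E_j$ obstructs
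only for $m=1$. Thus (III) holds.

\step{The case $k=10$.} Now $F=E_{10}-K$, so $A=-K+j(E-K)$ with $j\geq0$
and $E\in\E$. Since $u(E-K)\geq\delta>0$, we can have $j\geq1$ only if
$u(E)\leq2u(K)$, that is, only if $E-2K$ is obstructing. Take
$\theta=\max(c_{10},2u(K))$. It is admissible because
$(E-2K)\cdot(E'-2K)=E\cdot E'$. If $r=1$, then (II) holds. If $r\geq2$ and
$j\geq1$, choose $E'\in\E_\theta$ different from $E$. Then
$A\cdot(E'-2K)=j-1$, so $j=1$. Thus (IV) holds. \qed

\pf{Proof of Lemma \ref{L:spheres}} In cases (I) and (II) we fix the first
$r-1$ points in very general position and move only the last one. In case
(I) there is then no restriction on it.

In case (II) the last point only has to avoid the cubic $C$ through the
first nine points of the plane. Each of $E_1,E_2,E_3$ meets $C$
transversally once. Tubing along arcs in $C$ gives spheres in
$Y\setminus C$ in the classes $E_1-E_2$ and $E_2-E_3$.

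In case (III), $Y$ is a del Pezzo surface of degree $e=r-2$. We need
configurations in which no $r-1$ points lie on an anticanonical curve.
Choose an anticanonical pencil with distinct base points $p_1,\dots,p_e$
and a member with a node away from them. Every anticanonical curve through
$e-1$ base points belongs to the pencil, since a line bundle of degree one
on an elliptic curve has $h^0=1$. Near the node the pencil is
$z_1^2+z_2^2=const$. Let the two remaining points be
$$p=x,\quad q=iy,\qquad x,y\in\R^2,\quad|x|^2+|y|^2=\eps.$$
The values of $z_1^2+z_2^2$ at $p$ and $q$ differ by $\eps$. So no
anticanonical curve passes through $p$, $q$ and $e-1$ base points. This
remains true when we move $p_e$ slightly along a smooth member $C'$ which
stays away from the node. Then $C'$ is the only anticanonical curve through
$p_1,\dots,p_e$, and it misses $p$ and $q$. As $p-q=x-iy$, our 3-sphere
links the diagonal $p=q$ once. Relabelling the points gives $t_{1r}$ and
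$t_{2r}$.

Case (IV) occupies the next subsection.

\subsection{The case of ten points}

Here $Y$ is a del Pezzo surface of degree $r-1$. Let
$U\subset\Conf_r(Y)$ be the Zariski open set on which neither $-K$ nor any
$E-2K$ with $E\in\E_\theta$ is effective. It is connected and symmetric. We
look for a standard pair in the image of $\pi_*(U)$.

\step{Step 1. The Halphen hypersurface.} Call eight points of $\CP^2$
{\bf almost general} if they are distinct, no four are collinear and no
seven lie on a conic. This fails only in codimension two. We recall the
geometry of their blow-up \cite{dem}. The system $|-K|$ is a pencil with
one base point. The system $|-2K|$ defines a morphism of degree two onto a
quadric cone in $\CP^3$. Its ramification divisor $R\in|-3K|$ misses the
base point, and it is smooth and irreducible for general points. In the
plane, $R$ has degree nine and multiplicity at least three at the eight
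points.

Blow up a ninth point $p$, other than the base point. Then
$h^0(-2K)\geq2$ exactly when the above morphism is not an immersion at $p$,
that is, when $p\in R$. So the locus $h^0(-2K)\geq2$ in $(\CP^2)^9$ has
exactly one divisorial component $Z'$, the closure of $\{p\in R\}$. Being
unique, $Z'$ is symmetric in the nine points.

Let $V=(\C^3)^{10}$. Let $Z_0\subset V$ be the hypersurface where the ten
points lie on a cubic. For $1\leq l\leq10$ let $Z_l$ be the hypersurface
where the nine points other than $p_l$ lie in $Z'$. Each $Z_l$ is given by
an irreducible polynomial $f_l$. The diagonal $\Delta_{ij}=\{p_i=p_j\}$
lies in $Z_l$ for all $l\neq i,j$. Put $\Omega=V\setminus\bigcup Z_l$.

Off $Z_0$, the doubled cubic through the nine points other than $p_l$
misses $p_l$. So $E_l-2K$ can be effective only if these nine points have
$h^0(-2K)\geq2$. Thus, for $Y=\CP^2$, the space $\Omega$ maps to $U$
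outside a subset of complex codimension two.

\step{Step 2. A local model.} Consider the del Pezzo surfaces of degree two
$$w^2=1+g_2(x)+g_3(x)+g_4(x),\qquad x\in\C^2.$$
Here $g_i$ is a form of degree $i$, $g_2$ and $g_4$ are fixed and general,
and $g_3$ is small. Let $p$ be the point $x=0$, $w=1$. For $g_3=0$ it lies
on four of the 56 exceptional curves, those over the lines $g_2^2=4g_4$.
Each exceptional curve belongs to one eighth of all sets of seven disjoint
ones. So some such set misses $p$, and we use it to blow the family down to
$\CP^2$.

The sections of $-2K$ vanishing doubly at $p$ are spanned by
$x_1^2,x_1x_2,x_2^2$ and
$$w-1-g_2/2=g_3/2+O(|x|^4).$$
In the chart $x=s(1,t)$ of the blow-up at $p$, they define the map
$$(s,t)\mapsto\big(t,\ t^2,\ sg_3(1,t)/2+O(s^2)\big).$$
Hence $R$ meets the exceptional curve over $p$ in the zeros of $g_3$. This
has two consequences.

First, for eight general points $R$ has three distinct tangent directions
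at each of them, and monodromy permutes these directions transitively.

Second, for $v\in S^3\subset\C^2$ take $g_3(x)=\eps\langle x,v\rangle^3$,
using the Hermitian product. Let the ninth point be the point near $p$ with
$x=\eta v$, where $0<\eta\ll\eps\ll1$. It is not on $R$, because
$g_3(v)\neq0$. Label these two points $p_1,p_2$ and add a fixed general
point $p_{10}$. We get a small 3-sphere
$\sigma\subset V\setminus Z_{10}$ which links $\Delta_{12}$ once and links
no other diagonal.

\step{Step 3. Pairwise intersections.} Let $l,m\geq1$ be distinct, and
project $Z_l\cap Z_m$ to the other eight points. Wherever $f_l$ does not
vanish identically on the fibre, the intersection has codimension two in
the fibre, and generically it is the cone over $R\times R$. So there is
exactly one dominating component $\Gamma_{lm}$. Along it $Z_l$ and $Z_m$
are generically transverse. All other components are pulled back from sets
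of eight points which are not almost general. In particular, the
transposition $(l\,m)$ preserves each component.

The component $\Gamma_{lm}$ lies in no third $Z_n$. For $n=0$ this holds
because two general points of $R$ lie on different cubics of the pencil.
For $n\geq1$ it would mean that $R$ is contained in the nonic obtained by
replacing $p_n$ with a general point $p_l\in R$. But that nonic is singular
at $p_l$, while $R$ is not.

The intersection $Z_0\cap Z_l$ has exactly one component $\Gamma_{0l}$
dominating $Z'$, since the cubic through a general member of $Z'$ is
smooth. Any other component is pulled back from a divisor in $Z'$ along
which the nine points lie on two cubics. If such points are distinct, then
five are collinear, or eight lie on a conic, or they are the base points of
a pencil. The first two conditions have codimension three. The last locus
is irreducible of codimension two and is not contained in $Z'$, as $R$
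misses the base point. So the other components are the diagonals
$\Delta_{ij}$ with $i,j\neq l$.

\step{Step 4. Fundamental groups.} Let $M$ be the blow-up of nine general
points. Let $C\subset M$ be the cubic, and let $R_l\subset M$ be the
pull-back of the curve $R$ from the surface obtained by contracting $E_l$.
Then $R_l$ is smooth and $R_l^2=9$. We claim that
$C+\sum R_l+\sum E_j$ has normal crossings.

By Step 2, $R_l$ is transverse to $E_j$. The curve $C$ is a general member
of the pencil through the eight points defining $R_l$. So it is transverse
to $R_l$ and misses $R_l\cap E_j$.

Suppose that $R_l\cap R_m\cap E_j\neq\emptyset$. Then one tangent direction
of $R_l$ at $p_j$ is independent of $p_m$. By monodromy all three are. By
symmetry they depend only on $p_j$, which contradicts equivariance under
$PGL_3(\C)$.

The remaining points of $R_l\cap R_m$ form a general fibre of
$\Gamma_{lm}$ over the first nine points. By Step 3 and generic smoothness
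they are transverse intersections and lie on no third curve. This proves
the claim. It holds equally for any set of disjoint exceptional curves in
$M$, since any three of them are part of a blow-down to $\CP^2$.

We use the following case of Nori's weak Lefschetz theorem \cite{no}. Let
$R$ be a smooth connected curve with $R^2>0$ in a smooth projective surface
$M$, let $T$ be a tubular neighbourhood of $R$, and let $D$ be any curve.
Then $\pi_1(T\setminus D)\to\pi_1(M\setminus D)$ is onto. If $D$ has
normal crossings and contains $R$, it follows, as in \cite{no}, that the
meridian of $R$ is central.

Fix $r-1$ general points of $Y$ and let $\Phi=Y\setminus(C\cup\bigcup R_l)$,
where $l$ runs over these points. Letting the last point vary embeds $\Phi$
in $U$. The meridians of the $R_l$ are central in $\pi_1(\Phi)$. The
quotient by them is $\pi_1(Y\setminus C)$, which is cyclic by the same
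theorem. So $\pi_1(\Phi)$ is abelian. For $Y=\CP^2$ the same argument
applies to the preimage $\widehat\Phi$ of $\Phi$ in $\C^3$, since the
complement of the cone over a smooth cubic has fundamental group $\Z$.

Given $l,m\geq0$, choose $n\geq1$ different from both. The general fibre of
the projection of $\Omega$ which forgets $p_n$ is $\widehat\Phi$. The image
of its fundamental group is an abelian normal subgroup, and it contains all
meridians of $Z_l$ and $Z_m$. Thus all meridians commute, and
$\pi_1(\Omega)=\Z^{11}$.

\step{Step 5. The case $Y\neq\CP^2$.} Let $a\in H_2(Y;\Q)$ be orthogonal
to $K_Y$. In $M$ it is orthogonal to $C$ and to all the removed $R_l$ and
$E_l$, so it comes from $H_2(\Phi;\Q)$. The cokernel of
$\pi_2(\Phi)\to H_2(\Phi)$ is $\Lambda^2H_1(\Phi)$. The meridians of $C$
and the $R_l$ generate $H_1(\Phi)$, and any two of these curves cross. So
the cokernel is generated by small tori around the crossings, which vanish
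in $H_2(Y)$. Hence a multiple of $a$ is represented by a sphere in $\Phi$.

If $r=2$, then $K_Y^\perp$ has rank eight and we get a standard pair
$a_r,b_r$. If $r\geq3$, take $a\neq0$, so that $a^2<0$. By symmetry,
multiples of all $a_i$ come from $\pi_2(U)$. By \eqref{E:wh}, multiples of
$t_{1r},t_{2r}$ come from $\pi_3(U)$.

\step{Step 6. Linking numbers.} From now on $Y=\CP^2$. Linking with
$\Delta_{ij}$ defines a class $\tau_{ij}\in H^3(\Omega;\Q)$. We show that
these 45 classes are independent.

We choose rational 3-cycles $\sigma_l$ in $V\setminus Z_l$. Let $\sigma_0$
be the sphere constructed in case (III) for $\CP^2$, with moving points
$p_1,p_2$ and one base point omitted. Put $\sigma_1=\sigma_2=0$. For
$l\geq3$ let $\sigma_l$ be the average of the images of $\sigma$ under the
permutations of $\{3,\dots,10\}$ taking $10$ to $l$. We orient the nonzero
cycles so that they link $\Delta_{12}$ with number $1$. We claim that
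\begin{equation}\label{E:lk}
\lk(\sigma_l,\Gamma)=\lk(\sigma_m,\Gamma)\quad
\text{for every component $\Gamma$ of }Z_l\cap Z_m.
\end{equation}

For $l,m\geq3$ this follows by applying $(l\,m)$. In general, the
intersection cycle $Z_l\cdot Z_m$ is a principal divisor on both
hypersurfaces, so it has linking number zero with both cycles. It is
therefore enough to check the components other than $\Gamma_{lm}$. If
$l=0$, they are the diagonals not involving $m$, and the claim is clear. If
$l\geq3$ and $m\in\{1,2\}$, then the eight points other than $p_l,p_m$ are
almost general throughout small balls containing the spheres of
$\sigma_l$. So both sides vanish. This proves \eqref{E:lk}.

Put $Z=\bigcup Z_l$, and let $S$ be the union of the pairwise
intersections. Alexander duality identifies $H^3(\Omega;\Q)$ with the
Borel--Moore group $H^{BM}_{56}(Z;\Q)$ and sends $\tau_{ij}$ to
$[\Delta_{ij}]$. The sequence
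$$\bigoplus_lH^{BM}_{57}(Z_l\setminus S)\to H^{BM}_{56}(S)\to
H^{BM}_{56}(Z)$$
is exact. So every relation in $Z$ among the components of $S$ is a sum of
relations which hold in the individual $Z_l$. By \eqref{E:lk}, the rule
$\Gamma\mapsto\lk(\sigma_l,\Gamma)$ for $\Gamma\subset Z_l$ is well
defined, and it kills all these relations. Its value is $1$ on
$\Delta_{12}$ and $0$ on the other diagonals. By symmetry the $\tau_{ij}$
are independent.

\step{Step 7. Passing to spheres.} We show that the $\tau_{ij}$ stay
independent on the universal cover $\widetilde\Omega$. Let
$\Lambda=\Q[\Z^{11}]$, with augmentation ideal $\mathfrak m$. The space
$\Omega$ has finite homotopy type. By the Artin--Rees lemma,
$H_3(\widetilde\Omega;\Q)$ and $H_3(\Omega;\Lambda/\mathfrak m^n)$ have
the same image in $H_3(\Omega;\Q)$ for large $n$. So a combination $\tau$
of the $\tau_{ij}$ which vanishes on $\widetilde\Omega$ also vanishes in
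$H^3(\Omega;\mathcal L)$, where $\mathcal L=(\Lambda/\mathfrak m^n)^*$. It
therefore lies in the image of the connecting map
$$\partial:H^2(\Omega;\mathcal L/\Q)\to H^3(\Omega;\Q).$$

The local system $\mathcal L$ consists of the polynomials of degree less
than $n$ in the functions $\frac1{2\pi i}\log f_l$. It is a symmetric power
of the Kummer extension of $\Q(-1)^{11}$ by $\Q$, and so is an admissible
variation of mixed Hodge structure. Hence $\partial$ is a morphism of mixed
Hodge structures \cite{sa}.

The weights of $H^2(\Omega;\Q)$ are at least $3$. Indeed, $W_2H^2$ is the
image of $H^2(\CP^{30})$ \cite[3.2.17]{de}, and this restriction factors
through $H^2(V)=0$. The system $\mathcal L/\Q$ is an iterated extension of
constant systems $\Q(-j)$ with $j\geq1$. So the source of $\partial$ has
weights at least $5$. On the other hand, $\tau$ lies in $W_4$, because it
comes from $H^3(V\setminus\bigcup\Delta_{ij};\Q)=\Q(-2)^{45}$. By
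strictness $\tau=0$.

Thus some class in $H_3(\widetilde\Omega;\Z)$ links $\Delta_{12}$
nontrivially and links no other diagonal. It is spherical, since
$\widetilde\Omega$ is simply connected. The space
$V\setminus\bigcup\Delta_{ij}$ is 2-connected, and its $\pi_3$ is freely
generated by small linking spheres. So our sphere represents a nonzero
multiple of $t_{12}$ in $\Conf_{10}(\CP^2)$. By Step 1 and general position
we may assume that it maps to $U$. Relabelling gives a standard pair. This
finishes the proof of Lemma \ref{L:spheres}. \qed

\subsection{Conic bundles}

\noindent{\bf Proof of Lemma \ref{L:conic}:}
Now $u=-K+tQ$. Put $d=\lceil t\rceil+1\geq2$, so that $d-2<t\leq d-1$. Let
$Symp_h$ denote the subgroup acting trivially on homology.

We call $E_i$ and $Q-E_i$, for $i\geq2$, the {\bf fibre components}. They
are exceptional classes of minimal area. So they are represented by
embedded spheres for every tame $J$ \cite[Lemma 1.2]{p2}. Whenever they are
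so represented, every curve has $Q\cdot C\geq0$. Equality holds only for
fibre components and multiples of $Q$. A curve with $Q\cdot S=1$ is an
embedded sphere, called a {\bf section}. If $S^2=-s$, then $u(S)=2-s+t$.

We first find a free pair for $X_3$, using the stratification method of
Abreu and McDuff \cite{ab,am}. Then we transfer it to $X_k$.

\step{Step 1. The strata.} Let $\om'$ be a form on $X_3$ in the class
$-K+dQ$. Let $G=Symp_h(X_3,\om')$, and let $B'\simeq BG$ be the homotopy
quotient of the space of $\om'$-tame structures by $G$.

A cycle in the class $E_1$ contains a section of square $-s$ with
$1\leq s\leq d+1$. For each $s$ there are two such classes of sections.
Distinct sections satisfy $2S\cdot S'\leq2-s-s'$. So the tame structures
are divided into an open stratum, for which we take $S=E_1$, and two strata
for each $2\leq s\leq d+1$. The latter are co-oriented submanifolds of
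codimension $2(s-1)$. The union of the strata with $s\leq s_0$ is open for
every $s_0$.

The homotopy quotient of the stratum of $S$ is $BT_S$. Here $T_S$ is the
2-torus acting on the Hirzebruch surface $\mathbb F_s$ blown up at the two
fixed points off the negative section. We recall the standard argument
(compare \cite{ab,lp,ev,ap}). Consider the chain formed by $S$, the two
fibre components meeting $S$, and one more fibre component. The stratum is
weakly equivalent to the space of such chains of symplectic spheres with
orthogonal crossings. In the toric model the complement of the chain is a
star-shaped domain in $\C^2$. By the theorems of Gromov and McDuff
\cite[Sections 9.4, 9.5]{ms}, such a domain is the only minimal symplectic
manifold with its end, and its compactly supported symplectomorphism group
is contractible. So $G$ acts transitively on chains. The stabilizer fibres
over the symplectomorphism group of the chain, which is equivalent to
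$T^4$. The fibre is equivalent to the normal gauge group, hence to $\Z^2$.
Rotations of the two end spheres map onto this $\Z^2$. So the stabilizer is
equivalent to $T^2$, through the derivative at the middle crossing, and
therefore to $T_S$.

The strata of $B'$ have free cohomology concentrated in even degrees, so
the Gysin sequences split. Thus $B'$ is simply connected,
$H_2(B';\Z)=\Z^4$, and
$$\dim H^{2d}(B';\Q)=\sum_{|\lambda|\leq d}(d-|\lambda|+1)=(d+1)^2.$$

\step{Step 2. The group $H^{2d}(B';\Q)$ is spanned by products of classes
of degree two.} At the point $E_i\cap(Q-E_i)$, for $i=2,3$, we have two
tangent lines. Let $x_i\in H^2(B')$ be the difference of their Chern
classes, and let $z$ be their sum for $i=2$. Let $\kappa$ be the fibre
integral of $c_1^3$.

We restrict these classes to $BT_S$. The weights at the three fixed points
of the fibre containing $E_2$ are $(y,z)$, $(-y,y+z)$ and $(-y-z,z)$, where
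$y$ is the normal weight of $S$. For the other singular fibre, replace
$(y,z)$ by $(y+sz,-z)$. Put $\xi=2y+z$ and $\xi'=\xi+2(s-1)z$. Then
$x_2=\pm\xi$ and $x_3=\pm\xi'$. The signs record which components meet $S$,
and their product is $(-1)^{s-1}$. Localization gives
$\kappa=(\xi^2-\xi'^2)/2z$. So the four classes span $H^2(BT_S;\Q)$, with
the relations
$$x_3-(-1)^\lambda x_2=2\lambda z,\qquad
\kappa=-\lambda\big(x_3+(-1)^\lambda x_2\big).$$
Here $\lambda=\pm(s-1)$ runs through $-d,\dots,d$ as the stratum varies.

These equations define lines on the smooth quadric
$2\kappa z=x_2^2-x_3^2$ in $\CP^3$. The $d+1$ lines with
$\lambda\equiv d\pmod2$ belong to one ruling. A form of degree $d$ which
vanishes on them vanishes on the quadric. So the forms of degree $d$ in our
four classes span a subspace of dimension at least $(d+1)^2$, which is all
of $H^{2d}(B';\Q)$.

\step{Step 3. The free pair.} Let $B\subset B'$ be the complement of the
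two strata with $s=d+1$. Let $m_\pm\in\pi_{2d-1}(B)$ be the boundaries of
their normal discs. Let $\widehat B'\to B'$ be the principal $T^4$-bundle
with 2-connected total space. Its restriction $\widehat B$ to $B$ is also
2-connected, as $d\geq2$.

The restriction $H^2(B';\Q)\to H^2(BT_S;\Q)$ is onto. So the preimage of
each stratum has the rational cohomology of $T^2$. Hence
$H^j(\widehat B;\Q)=0$ for $j>2(d-1)+2=2d$.

By Step 2, the map $H_{2d}(\widehat B';\Q)\to H_{2d}(B';\Q)$ is zero. The
two normal discs form a basis of both $H_{2d}(\widehat B',\widehat B;\Q)$
and $H_{2d}(B',B;\Q)$. So their boundaries are independent in
$H_{2d-1}(\widehat B;\Q)$. Since $2d<2(2d-1)$, Lemma \ref{L:wedge} applies.
As $L(\widehat B)$ injects into $L(B)$, the classes $m_\pm$ form a free
pair.

\step{Step 4. Transfer to $X_k$.} There is a map
$$b:BSymp_h(X_k,\om)\to B.$$
To define it, choose fibrewise tame structures and blow down the spheres
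$E_4,\dots,E_k$. This gives an $X_3$-bundle with forms in the class
$-K+tQ$. Choose tame structures on it. They have no section of square
$-d-1$. By (F2), applied to a sphere of class $Q$, they are tamed by forms
in the class $-K+dQ$. The choices do not affect the homotopy class of $b$.
It remains to show that $m_\pm$ lie in the image of $b_*$.

Let $S$ be one of the two classes of sections of square $-d-1$ in $X_3$.
Choose a compatible $\bar J_0$ in its stratum which is standard in Darboux
balls around $k-3$ points off $S$, and is otherwise generic. Let $J_0$ be
its blow-up. All $J_0$-curves except $S$ have non-negative index. In
particular the points lie on distinct smooth spheres of class $Q$, so all
fibre components are embedded for structures near $J_0$.

Let $\bar J_\zeta$, $\zeta\in S^{2d-1}$, be the boundary of a small normal
disc at $\bar J_0$, unchanged in the balls. Let $J_\zeta$ be the blow-ups.
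We may assume that both families are generic. We claim that $u$ is positive
on all $J_\zeta$-curves.

Suppose that $u(C)\leq0$ and put $\mu=Q\cdot C\geq1$. Then
$$C^2\leq-1,\qquad K\cdot C\geq t\mu>(d-2)\mu,\qquad
K\cdot C-C^2\leq2d-2,$$
the last inequality by genericity. For $\mu=1$ this contradicts
$C^2=-2-K\cdot C$. For $\mu\geq2$ it forces $C^2=-1$ and $K\cdot C=2d-3$,
and also $\mu=2$ unless $d=2$.

If $d=2$, then $C$ is a $(-1)$-torus. Its class is obstructing, by the
proof of Lemma \ref{L:lift}. So $k\geq10$ and $2t=u(F)\leq u(E_{10})=1$.
From $u^2=9-k+4t>0$ we get $k=10$ and $t>1/4$, hence $\mu\leq3$. But
$C=-K+j(E-K)$ has $\mu=2+j(Q\cdot E+2)\neq3$. So $\mu=2$ in all cases.

There are finitely many such classes, as $0\leq C\cdot E_i\leq2$. If one of
them occurs for arbitrarily small discs, it is represented by a
$J_0$-cycle. This cycle contains $S$, with multiplicity one or two. Note
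that $u(S)>-1$. If the multiplicity is one, the cycle contains another
section. That section has square at least $-1$ and area at least $1+t$, so
$u(C)>0$. If the multiplicity is two, the rest of the cycle is orthogonal
to $Q$ and has area less than $2$. So it is empty or a single fibre
component, and $C^2\leq-4(d+1)+3<-1$. Both conclusions are false, and the
claim follows.

Proposition \ref{P:infl} now gives forms $\om_\zeta$ in the class $u$
taming $J_\zeta$. The case $k=3$ gives forms $\bar\om_\zeta$ in the class
$-K+tQ$ taming $\bar J_\zeta$. We may make $\bar\om_\zeta$ standard near
the blown up points. To do so, add $d(\chi\alpha_\zeta)$, where
$\alpha_\zeta=O(|x|)$ is the radial primitive of
$\om_{std}-\bar\om_\zeta$ and $\chi$ is a cutoff with $|x|\,|d\chi|$ small.
This preserves taming.

A small blow-up of $\bar\om_\zeta$ then tames $J_\zeta$. Join it linearly
to $\om_\zeta$. The spheres $E_4,\dots,E_k$ stay symplectic along this
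path, and the blow-downs have constant cohomology class. So the blow-down
of the family $\om_\zeta$ is isomorphic to the family $\bar\om_\zeta$. The
latter tames $\bar J_\zeta$. Hence $b$ takes the sphere defined by
$\om_\zeta$ to the boundary of the normal disc. \qed

\subsection{Final remarks}

\begin{enumerate}
\item Outside the ray treated in Lemma \ref{L:conic}, our free Lie algebra
injects into $\pi_*(Diff(X))\otimes\Q$. Its generators lie in $\pi_1$ or
$\pi_2$.

\item The statement on infinite generation in \cite{ap} excludes some
special forms on $X_3$, among them the monotone one. Theorem \ref{T:rat}
shows that only the monotone form has to be excluded.

\item One may expect the conclusion of Theorem \ref{T:rat} for every
non-minimal, non-monotone, simply connected symplectic 4-manifold with
$b_2\geq4$. We have not proved this in two situations. If $b^+>1$, the
curves provided by (F1) are not available. If $b^+=1$, the remaining case
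is that of one or two large balls in a minimal manifold with $c_1^2=0$.
There our method requires spheres which avoid the pseudoholomorphic tori of
small area.
\end{enumerate}

\end{document}
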